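\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left=2.6cm,right=2.6cm,top=2.6cm,bottom=2.6cm]{geometry}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname. }
\def\@biblabel#1{#1.}
\makeatother

\title[Nonschurian separable association schemes]{A short proof of the existence of nonschurian separable association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem*{theo1}{Theorem 1}
\newtheorem*{ques}{Question}
\newtheorem{lemm}{Lemma}[section]

\begin{document}

\begin{abstract}
Ryabov proved that nonschurian separable association schemes of degree $4p^2$ exist for all primes $p\geq 5$. We derive both properties of his schemes from one system of three linear equations. The proof is self-contained and works with any odd integer $n\geq 3$ in place of~$p$.
\\
\\
\textbf{Keywords}: Association schemes, schurity, separability.
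\\
\textbf{MSC}: 05E30, 05C60.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a finite set and $S$ a partition of $\Omega\times\Omega$, whose classes will be called \emph{basis relations}. For $s\in S$ and $\alpha\in\Omega$, write $s^*$ for the transpose of $s$ and put $\alpha s=\{\beta:~(\alpha,\beta)\in s\}$. The pair $(\Omega,S)$ is a \emph{coherent configuration} of \emph{degree} $|\Omega|$ if the diagonal $1_\Omega$ is a union of basis relations, $S$ is closed under transposition, and for all $r,s,t\in S$ the \emph{intersection number} $c_{rs}^t=|\alpha r\cap\beta s^*|$ is the same for all $(\alpha,\beta)\in t$. When $1_\Omega\in S$, one speaks of an \emph{association scheme}. A standard reference is~\cite{CP}.

We are concerned with two properties of a coherent configuration. It is \emph{schurian} if its basis relations are the orbits on pairs of some permutation group on~$\Omega$. It is \emph{separable} if its intersection numbers determine it in the following sense. Call a bijection $\varphi$ between the sets of basis relations of two coherent configurations an \emph{algebraic isomorphism} if $c_{rs}^t=c_{r^\varphi s^\varphi}^{t^\varphi}$ for all $r,s,t$. Separability means that each algebraic isomorphism $\varphi$ from the given configuration is \emph{induced} by a bijection of the point sets, that is, this bijection takes every basis relation $r$ to~$r^\varphi$. Chen and Ponomarenko~\cite{CP} raised the following problem.

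\begin{ques}
Are there infinitely many coherent configurations that are separable but not schurian?
\end{ques}

Ryabov~\cite[Theorem~1]{Ry} solved it by exhibiting such an association scheme of degree $4p^2$ for each prime $p\geq5$. His proof, the only one known to us, first shows that every scheme algebraically isomorphic to his has a regular automorphism group. This step uses seven auxiliary fusions and theorems on tensor and wreath products. The regular group is then identified from the list of groups of order $4p^2$, and the required isomorphism is obtained from a group isomorphism. We give a direct proof that needs none of these tools. It also shows that primality plays no role.

\begin{theo1}
Let $n\geq 3$ be an odd integer, for example a prime $p\geq 5$. Then some association scheme of degree $4n^2$ is separable and not schurian.
\end{theo1}

The idea is to look at certain quadruples of points, which we call frames. The frames starting at a given point correspond to the solutions of a linear system over $\mathbb{Z}_n$ of determinant~$2$, so there is exactly one of them. Its existence gives separability, and its uniqueness rules out schurity.

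For prime $n\geq 5$ the schemes below are those of~\cite{Ry}. They are also a special case of an earlier construction of Hirasaka and Kim~\cite[Theorem~3.2]{HK}. The device of matching a few points and extending the map along the relations of valency~$1$ is used, with three points, in the proof of~\cite[Theorem~3.3]{HK}, and a frame is an instance of a faithful map in the sense of Hirasaka, Kim, and Ponomarenko~\cite[Section~2.5]{HKP}. The uniqueness of a frame is in essence the computation in~\cite[Lemma~3.2]{Ry}. What we add is the observation that the inhomogeneous form of this computation produces a frame, and hence proves separability. No result of these papers is used in the proof.

\section{Construction}

We first define a partition of an abelian group, and then pass to its Cayley scheme. Groups are written additively, and $n\geq 3$ is a fixed odd integer.

\subsection{$S$-ring}

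Let $G=A\oplus P$, where $A=\{a_0=0,a_1,a_2,a_3\}$ is the Klein four-group and $P=\mathbb{Z}_n^2$. Any two of the vectors $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$ form a basis of $P$ over $\mathbb{Z}_n$, and
$$e_1+e_2+e_3=0.$$
Put $P_0=\{0\}$ and $P_i=\langle e_i\rangle$ for $i=1,2,3$. For $g\in G$, define
$$X_g=g+P_i,\quad\text{where}~g\in a_i+P.$$
The distinct sets $X_g$ form a partition $\mathcal{S}$ of $G$ with $X_0=\{0\}$ and $-X_g=X_{-g}$. Together with the next lemma, this says that $\mathcal{S}$ is the partition into basic sets of an $S$-ring (Schur ring) over~$G$.

\begin{lemm}\label{sring}
For all $g,h\in G$, the set $X_g+X_h$ is a union of classes of $\mathcal{S}$, and all its elements have the same number of representations $u+v$ with $u\in X_g$ and $v\in X_h$.
\end{lemm}

\begin{proof}
Let $g\in a_i+P$, $h\in a_j+P$, and $a_i+a_j=a_k$. Then $X_g+X_h$ is a coset of $P_i+P_j$ contained in $a_k+P$, and each of its elements has $|P_i\cap P_j|$ representations. It remains to see that $P_k\leq P_i+P_j$. This is clear if $k\in\{0,i,j\}$. Otherwise $i$ and $j$ are distinct and nonzero, so $P_i+P_j=P$.
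\end{proof}

\subsection{Cayley scheme}

Put
$$r_g=\{(u,v)\in G\times G:~v-u\in X_g\}\quad\text{and}\quad\mathcal{X}=(G,\{r_g:~g\in G\}).$$
The number $|ur_g\cap vr_h^*|$ counts the representations of $v-u$ as a sum of an element of $X_g$ and an element of $X_h$. So $\mathcal{X}$ is an association scheme of degree $4n^2$ by Lemma~\ref{sring}.

From now on, $\varphi$ is an arbitrary algebraic isomorphism from $\mathcal{X}$ to a coherent configuration $\mathcal{Y}=(\Omega,S)$, and $s_g=r_g^\varphi$. Since $\varphi$ is a bijection,
\begin{equation}\label{equal}
s_g=s_h~\Leftrightarrow~g\in X_h.
\end{equation}
We write $r\cdot s$ for the composition of relations $r$ and $s$.

\begin{lemm}\label{scheme}
Let $g,h\in G$ and $\alpha\in\Omega$. Then:
\\
\\
$(B1)$ $s_g\cdot s_h$ is the union of the relations $s_w$ with $w\in X_g+X_h$;
\\
\\
$(B2)$ $s_0=1_\Omega$ and $s_g^*=s_{-g}$;
\\
\\
$(B3)$ $|\alpha s_g|=|X_g|$ and $|\Omega|=|G|$.
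\end{lemm}

\begin{proof}
In any coherent configuration, the composition of basis relations $r$ and $s$ is the union of those $t$ for which $c_{rs}^t>0$. Hence $(B1)$ passes from $\mathcal{X}$, where it is clear, to $\mathcal{Y}$.

In particular, $s_0\cdot s=s$ for every $s\in S$. As $1_\Omega$ is a union of basis relations, we get $s_0=s_0\cdot 1_\Omega=1_\Omega$. Now $1_\Omega\subseteq s_g\cdot s_{-g}$ by $(B1)$, so the basis relations $s_g^*$ and $s_{-g}$ meet and therefore coincide. This proves $(B2)$.

Finally, $|\alpha s_g|=c_{s_gs_{-g}}^{s_0}=c_{r_gr_{-g}}^{r_0}=|X_g|$. Summing over the basis relations gives $|\Omega|=|G|$.
\end{proof}

\section{Proof of Theorem~1}

Let $x\in P$, so that $X_x=\{x\}$. By $(B3)$, for every $\alpha\in\Omega$ the set $\alpha s_x$ consists of one point, which we denote by $\alpha+x$. Distinct $x$ give distinct points $\alpha+x$ by Eq.~\eqref{equal}. Moreover, $(\alpha+x,\alpha)\in s_{-x}$ by $(B2)$, and $s_x\cdot s_g=s_g\cdot s_x=s_{g+x}$ by $(B1)$. Thus for all $g\in G$ and $x,y\in P$,
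\begin{equation}\label{shift}
(\alpha,\beta)\in s_g~\Rightarrow~(\alpha+x,\beta+y)\in s_{-x}\cdot s_g\cdot s_y=s_{g+y-x}.
\end{equation}

Call $(\omega_0,\omega_1,\omega_2,\omega_3)\in\Omega^4$ a \emph{frame} with \emph{origin} $\omega_0$ if $(\omega_i,\omega_j)\in s_{a_j-a_i}$ for all $i,j$.

\begin{lemm}\label{frame}
Every point of $\Omega$ is the origin of exactly one frame.
\end{lemm}

\begin{proof}
Fix $\omega_0\in\Omega$, and let $(i,j,k)$ run over the three cyclic shifts of $(1,2,3)$. By $(B2)$, we have $s_0=1_\Omega$ and the relations $s_{a_i}$ are symmetric. So the conditions defining a frame reduce to
$$\omega_i\in\omega_0s_{a_i}\quad\text{and}\quad(\omega_i,\omega_j)\in s_{a_k}.$$

The set $\omega_0s_{a_i}$ has $n$ points by $(B3)$. Choose one of them, say $\alpha_i$. By Eqs.~\eqref{shift} and~\eqref{equal}, the $n$ points $\alpha_i+te_i$ with $t\in\mathbb{Z}_n$ all lie in this set. Hence the first condition says exactly that
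$$\omega_i=\alpha_i+t_ie_i\quad\text{for some}~t_i\in\mathbb{Z}_n.$$

We turn to the second condition. The pair $(\alpha_i,\alpha_j)$ lies in $s_{a_i}\cdot s_{a_j}$, and so by $(B1)$ it lies in $s_{a_k+x}$ for some $x\in P$. By Eq.~\eqref{equal}, only the class of $x$ modulo $P_k$ matters. Since $e_j,e_k$ is a basis of $P$, we may take $x=-b_ke_j$ with $b_k\in\mathbb{Z}_n$. Then Eq.~\eqref{shift} gives $(\omega_i,\omega_j)\in s_g$, where
$$g=a_k-b_ke_j+t_je_j-t_ie_i=a_k+(t_i+t_j-b_k)e_j+t_ie_k.$$
By Eq.~\eqref{equal}, we have $s_g=s_{a_k}$ if and only if the coefficient of $e_j$ on the right-hand side is zero. Therefore the frames with origin $\omega_0$ correspond to the solutions of the system
$$t_1+t_2=b_3,\qquad t_2+t_3=b_1,\qquad t_3+t_1=b_2$$
over $\mathbb{Z}_n$. Its determinant is $2$, which is a unit because $n$ is odd. So it has exactly one solution.
\end{proof}

\emph{Separability.} By Lemma~\ref{frame}, there is a frame $(\omega_0,\omega_1,\omega_2,\omega_3)$. Define $f:G\to\Omega$ by
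$$f(a_i+x)=\omega_i+x,\qquad 0\leq i\leq 3,~x\in P.$$
From Eq.~\eqref{shift} and the definition of a frame, we obtain
$$(f(u),f(v))\in s_{v-u}\quad\text{for all}~u,v\in G.$$
If $f(u)=f(v)$, then $s_{v-u}=1_\Omega=s_0$, and $u=v$ by Eq.~\eqref{equal}. As $|\Omega|=|G|$, the map $f$ is a bijection. It sends each $r_g$ into $s_g$, and hence onto $s_g$, because these relations partition $G\times G$ and $\Omega\times\Omega$ respectively. Thus $f$ induces $\varphi$. Since $\varphi$ was arbitrary, $\mathcal{X}$ is separable.

\emph{Nonschurity.} Take $\mathcal{Y}=\mathcal{X}$ and let $\varphi$ be the identity, so that $(0,a_1,a_2,a_3)$ is a frame. The pairs $(0,a_1)$ and $(0,a_1+e_1)$ both lie in $r_{a_1}$. If $\mathcal{X}$ were schurian, some permutation of $G$ preserving every basis relation would take the first pair to the second. It would carry our frame to a different frame with origin~$0$, contrary to Lemma~\ref{frame}. So $\mathcal{X}$ is not schurian, and Theorem~1 is proved.\qed

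\end{document}
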